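\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Stabilization of higher $K$-groups of monoid rings]{On the stabilization of higher $K$-groups of monoid rings over noetherian and non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Mathematics Subject Classification: 19D55, 19B14, 19C20, 20M25.}

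\smallskip
\noindent{\it Key words: monoid rings, Volodin spaces, stabilization, monic inversion.}

\begin{abstract}
Let $R$ be a commutative noetherian ring of dimension $d$, $M$ a commutative cancellative monoid and $d'=\max(d,1)$. For every $i\ge1$, the map $K_{i,n}(R[M])\to K_i(R[M])$ from Volodin's unstable $K$-group is surjective if $n\ge d'+i$ and bijective if $n\ge d'+i+1$. This proves Gubeladze's stabilization conjecture in all positive degrees. Apart from surjectivity for $i=1$, which is due to Gubeladze, we prove this also for quotients of $R[M]$ by monomial ideals and for non-noetherian $R$ of valuative dimension at most $d$.
\end{abstract}

\section{Introduction}

Volodin's groups $K_{i,n}(A)$ are the part of the $K$-theory of a ring $A$ seen by matrices of size $n$. Thus $K_{1,n}(A)=\GL_n(A)/\E_n(A)$, and $K_{2,n}(A)$ is the kernel of $\St_n(A)\to\E_n(A)$ for $n\ge3$. Their direct limit over $n$ is Quillen's $K_i(A)$. The stabilization problem asks how large $n$ must be for this limit to be reached.

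Now let $R$ be noetherian of dimension $d$. Suslin in \cite{S2} proved that $K_{i,n}(R)\to K_i(R)$ is surjective for $n\ge d+i$ and bijective for $n\ge d+i+1$. Applied to a monoid ring $R[M]$, this gives a bound which grows with the rank of $M$. For polynomial rings the number of variables was removed from the bound by Suslin \cite{S1} for $i=1$, and by Tulenbaev \cite{Tu} for $i=2$. Recent work on $K_2$ of polynomial and Laurent polynomial rings includes \cite{LSV,Si,Bh}.

Gubeladze conjectured that all the $K$-groups of $R[M]$ stabilize in a range which does not depend on $M$ (\cite{G1}, Conjecture 2.4; we follow the account in \cite{G2}, \S1). In \cite{G2} he obtained surjective stabilization for $K_1$, by showing that $\E_n(R[M])$ is transitive on unimodular rows for $n\ge\max(d+2,3)$. Injective stabilization for $K_1$ is recorded as unknown in \cite{Re}; see \cite{BM} for related symplectic results. We prove the conjecture for all $i\ge1$, in the following form. Its $K_0$-part is not treated here.

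\begin{theorem}[Corollary \ref{noeth}]\label{A}
Let $R$ be a noetherian ring of dimension $d$, $M$ a cancellative monoid, possibly with torsion, and $d'=\max(d,1)$. For every $i\ge1$ the map $K_{i,n}(R[M])\to K_i(R[M])$ is surjective if $n\ge d'+i$ and bijective if $n\ge d'+i+1$.
\end{theorem}

For $d\ge1$ these are Suslin's bounds for $R$ itself. One cannot write $d$ for $d'$, as Cohn's non-elementary matrix in $\operatorname{SL}_2(k[X,Y])$ shows \cite{Co}. In particular
$$\GL_n(R[M])/\E_n(R[M])=K_1(R[M])\quad\text{for } n\ge\max(d+2,3).$$

We say that $R$ has valuative dimension at most $d$ if $\dim R[X_1,\dots,X_k]\le d+k$ for all $k\ge0$. This holds for rings of dimension $d$ which are noetherian, or of finite type over a Pr\"ufer domain (\cite{MM}; see \cite{Gu}, \S5). Theorem \ref{A} is deduced from the following.

\begin{theorem}[Theorem \ref{main}]\label{B}
Let $R$ be a ring of valuative dimension at most $d$ and $M$ a cancellative monoid. Let $A=R[M]/I$, where $I$ is generated by elements of $M$. Then $K_{i,n}(A)\to K_{i,n+1}(A)$ is injective for $i\ge1$, $n\ge d'+i+1$, and surjective for $i\ge2$, $n\ge d'+i$.
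\end{theorem}

Our monic inversion step resembles Gupta's construction of unimodular elements over non-noetherian rings (\cite{Gu}, Proposition 4.1). He solves the problem modulo the Jacobson radical of the base, and again after inverting monic polynomials, which lowers the dimension. The two conditions are comaximal, so together they suffice. Lemma \ref{vdim} extends his dimension count, and Proposition \ref{horrocks} uses a similar comaximality for higher homotopy groups. The extra point needed is that the overlap of the two localizations has stable rank one. Gupta's Lindel pairs exploit the fact that an element divisible by a high power of $s$ can be handled as though $s$ were inverted. Lemma \ref{seq} resembles a limiting form of this.

In section 2 we recall Volodin spaces. In section 3 we prove excision for them in a range that is independent of the ring. Proposition \ref{elim} is a higher analogue of Voronetsky's elimination of a root from a Steinberg pro-group \cite{Vo}, which gave excision for Steinberg groups in \cite{LSV}. Its hypothesis is modelled on the factorization property of Suslin and Wodzicki \cite{SW}. Section 4 contains a relative form of Quillen's patching \cite{Q} and the monic inversion theorem. In section 5 we prove the main results by a variant of Gubeladze's pyramidal descent \cite{G0,Sw}. Our variant applies directly to non-normal monoids and does not pass to interior submonoids.

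{\bf Rings and monoids are commutative throughout. Rings have a unity and are noetherian only when we say so.}

\section{Preliminaries}

A map of spaces is $k$-connected if, at all base points, it is bijective on $\pi_q$ for $q<k$ and surjective on $\pi_k$. A pair is $k$-connected if its inclusion is. A square is $k$-cartesian if the map from its first corner to the homotopy pullback is $k$-connected. An \emph{order} always means a strict partial order.

\begin{definition}[Pattern, Volodin space]\rm
Let $C$ be a ring and $\Omega$ a finite set. A \emph{pattern} is a family of ideals $I=(I_{xy})_{x\ne y\in\Omega}$ with $I_{xy}I_{yz}\subset I_{xz}$ for distinct $x,y,z$. For an order $\tau$ on $\Omega$, let $T^\tau(I)$ be the group of matrices with diagonal entries $1$ whose $(x,y)$ entry, for $x\neq y$, lies in $I_{xy}$ if $x<_\tau y$ and is zero otherwise. Put
$$X(I)=\bigcup_\tau BT^\tau(I)\subset B\GL_\Omega(C).$$
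Each simplex lies in $BT^\tau(I)$ for a least $\tau$, which we call its order. So a condition on orders that passes to suborders defines a subcomplex of $X(I)$.

If $|\Omega|=n$ and all $I_{xy}$ equal one ideal $N$, we write $T^\tau(N)$ and $X_n(N)$. The Volodin space $V_n(C)$ is the principal $\GL_n(C)$-covering of $X_n(C)$, that is, the homotopy fibre of $X_n(C)\to B\GL_n(C)$. By definition $K_{i,n}(C)=\pi_{i-1}V_n(C)$.
\end{definition}

We write $\sr A$ for the stable rank, normalized so that fields have stable rank one. It is unchanged modulo the Jacobson radical, and $\sr A\le\dim A+1$ (\cite{He}; \cite{Gu}, Theorem 2.4). Stable rank one passes to products and quotients.

\begin{theorem}[Suslin \cite{S2}]\label{suslin}
Let $A$ be a ring. The map $K_{i,n}(A)\to K_{i,n+1}(A)$ is surjective for $n\ge\sr A+i-1$ and bijective for $n\ge\sr A+i$. For $n\ge2i+1$ there is an isomorphism $K_{i,n}(A)\cong\pi_iB\GL_n(A)^+$, compatible with stabilization.
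\end{theorem}

\begin{lemma}\label{covers}
Let $Y'\subset Y\subset X(I)$ be defined by conditions on orders. Suppose each order allowed in $Y$ but not in $Y'$ has at least $h$ covering pairs. Then, up to homotopy, $Y$ is obtained from $Y'$ by attaching cells of dimension at least $h$.
\end{lemma}

\begin{proof}
Add the orders $\tau$ one at a time, by increasing size. The entries at the covering pairs $c$ of $\tau$ give a surjective homomorphism $T^\tau(I)\to\prod_cI_c$, hence a fibration $BT^\tau(I)\to\prod_cBI_c$. The simplices of order smaller than $\tau$ form the preimage of the fat wedge. The pair formed by the product and the fat wedge is $(h-1)$-connected, and so is its preimage.
\end{proof}

The next lemma is (\cite{Ha}, Proposition 4K.1), with the relative homotopy groups expressed through homotopy fibres.

\begin{lemma}\label{glue}
Let $p:E\to Y$ be a simplicial map with homotopy fibre $G$. Let $Y=Y_1\cup Y_2$ and $Y_0=Y_1\cap Y_2$, with all $Y_\nu$ and $p^{-1}Y_\nu$ connected. Let $G_\nu$ be the homotopy fibre of $p^{-1}Y_\nu\to Y_\nu$. If $G_0\to G_1$ and $G_0\to G_2$ are $k$-connected, then so is $G_1\to G$.
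\end{lemma}

Let $R\langle T\rangle$ be the localization of $R[T]$ at the monic polynomials. The following extends (\cite{Gu}, Lemmas 2.11--2.13), by the same idea.

\begin{lemma}\label{vdim}
If $R$ has valuative dimension at most $d$, then so does $R\langle T\rangle$.
\end{lemma}

\begin{proof}
Put $S=R[T,X_1,\dots,X_k]$, so that $\dim S\le d+k+1$. We must show that a prime $\mathfrak P$ of $S$ of height $d+k+1$ contains a monic polynomial of $R[T]$. Let $\p=\mathfrak P\cap R$. By (\cite{BMRH}, Theorem 1), $\hgt\mathfrak P\le\hgt\p S+k+1$. If $\p\subsetneq\p'$ for a prime $\p'$, then $\p'S+(T,X_1,\dots,X_k)$ has height at least $\hgt\p S+k+2$, which is too large. So $\p$ is maximal. Since $\mathfrak P$ is maximal too, the Nullstellensatz over $R/\p$ gives the polynomial.
\end{proof}

\begin{definition}\rm
From now on we fix $n\ge3$ and $0\le j\le n-3$. Let $\FF(A)$ be the homotopy fibre of $V_n(A)\to V_{n+1}(A)$ over the identity matrix. Put
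$$F(A)=\pi_j\FF(A),\qquad F^+(A)=\pi_{j+1}\FF(A).$$
An element of $F(A)$ \emph{dies} in an $A$-algebra $B$ if its image in $F(B)$ is the base point $1$.
\end{definition}

These functors commute with filtered colimits. We have $F(A)=1$ exactly when $K_{j+1,n}(A)\to K_{j+1,n+1}(A)$ is injective and $K_{j+2,n}(A)\to K_{j+2,n+1}(A)$ is surjective. By Theorem \ref{suslin},
\begin{equation}\label{van}
F(A)=1\ \text{ if }\sr A\le n-j-1,\qquad F^+(A)=1\ \text{ if }\sr A=1.
\end{equation}
In particular $F(A)=1$ whenever $\sr A\le2$.

\section{Excision}

\begin{definition}[Factorable ideal]\rm
An ideal $N$ is \emph{factorable} if each finite subset of $N$ lies in $cN$ for some $c\in N$ such that multiplication by $c$ is injective on $N$.
\end{definition}

\begin{proposition}\label{elim}
Let $N$ be a factorable ideal of $C$ and $I$ a pattern on $\Omega$ with $N\subset I_{xy}$ for all $x\ne y$. Let $a\neq b$ in $\Omega$, and assume $I_{ay}=N$ for all $y\ne a$. Let $Z\subset X=X(I)$ be defined by the condition $a\not<b$. Then $(X,Z)$ is $(|\Omega|-2)$-connected.
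\end{proposition}

\begin{proof}
Put $m=|\Omega|-2$. For $S\subset\Omega\setminus\{a,b\}$, define $Z(S)$ by the condition that $a\not<b$ or some element of $S$ is minimal. We show that $(X,Z(S))$ is $m$-connected, by induction on $|\Omega|$ and descending induction on $S$. The case $S=\emptyset$ is the proposition.

Let $S=\Omega\setminus\{a,b\}$. An order not allowed in $Z(S)$ has $a$ as its only minimal element. It therefore has at least $m+1$ covering pairs, and Lemma \ref{covers} applies. Now assume the assertion for $S\cup\{l\}$, where $l\notin S$.

\smallskip\noindent{\bf Step 1:} \emph{A filtration.}
For $l\in W\subset S\cup\{l\}$, define $E_W$ by the condition that $l$ is minimal and $W$ is a down-set. List these sets as $W_1,W_2,\dots$ by decreasing size, and put $Z_k=Z(S)\cup E_{W_1}\cup\dots\cup E_{W_k}$. The last $Z_k$ is $Z(S\cup\{l\})$. So it is enough to show that $(X,Z_{k-1})$ is $m$-connected if $(X,Z_k)$ is.

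Write $W=W_k$ and $w=|W|$. The matrices occurring in $E_W$ are block triangular for the partition $(W,\Omega\setminus W)$. Taking diagonal blocks gives a fibration
$$p:E_W\longrightarrow Y_1\times Y_2.$$
Here $Y_1\subset X(I|_W)$ is defined by the minimality of $l$, and $Y_2=X(I|_{\Omega\setminus W})$. The fibre is the classifying space of the group of off-diagonal blocks, so it has one vertex. Block diagonal matrices give a section.

Let $Y_1'\subset Y_1$ be defined by the existence of a minimal element other than $l$. Let $Y_2'\subset Y_2$ be the subcomplex $Z(S\setminus W)$ formed on $\Omega\setminus W$. An order allowed in $E_W$ is allowed in an earlier $E_{W'}$ exactly when some element of $S\setminus W$ is minimal in $\Omega\setminus W$. It follows that
$$E_W\cap Z_{k-1}=p^{-1}(Y'),\qquad Y'=Y_1'\times Y_2\cup Y_1\times Y_2'.$$

By Lemma \ref{covers}, $(Y_1,Y_1')$ has a relative CW model with cells of dimension at least $w-1$. By induction, $(Y_2,Y_2')$ has one with cells of dimension at least $m-w+1$. So $(Y_1\times Y_2,Y')$ has a model with cells of dimension at least $m$. Lift its $m$-cells by the section and attach them to $Z_{k-1}$, obtaining a space $Z^+$. As the fibre of $p$ is connected, $Z^+\to Z_k$ is $m$-connected. Hence so is $Z^+\to X$.

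We shall show that each characteristic map
$$f:(D^m,S^{m-1})\to(Y_1\times Y_2,Y')\subset(X,Z_{k-1})$$
is homotopic, as a map of pairs, to a map into $Z_{k-1}$. Then $Z^+\to X$ is homotopic relative to $Z_{k-1}$ to a retraction onto $Z_{k-1}$, and so $(X,Z_{k-1})$ is $m$-connected.

\smallskip\noindent{\bf Step 2:} \emph{Copying row $a$ into row $l$.}
The image of $f$ lies in a finite subcomplex. Choose $c\in N$, acting injectively on $N$, such that all off-diagonal entries in row $a$ of the matrices involved lie in $cN$. We restrict to the subcomplex of $Y_1\times Y_2$ where this holds.

For such a block diagonal matrix $1+x$, let $Dx$ be the matrix whose row $l$ is row $a$ of $x$ divided by $c$ in $N$, and whose other rows are zero. Column $l$ of $x+Dx$ is zero, and $D(xy)=(Dx)y$. Hence $(x+Dx)(y+Dy)=xy+D(xy)$, and
$$\theta(1+x)=1+x+Dx$$
is multiplicative. It induces a map into $E_W$ with $p\theta f=pf$. Two lifts of a map from a disc through a fibration with connected fibre are vertically homotopic. So $f$ and $\theta f$ are homotopic as maps of pairs into $(X,Z_{k-1})$.

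\smallskip\noindent{\bf Step 3:} \emph{Clearing row $a$.}
Put $u=1+ce_{al}$. Take orders $\rho_1$ on $W$, with $l$ minimal, and $\rho_2$ on $\Omega\setminus W$. Let $\tau$ be the relation generated by $\rho_1$, $\rho_2$, the pair $a<l$, and the pairs $l<y$ with $a<_{\rho_2}y$. A cycle would have to enter $W$ by $a<l$ and leave it by some $l<y$, giving $a<_{\rho_2}y\le_{\rho_2}a$. So $\tau$ is an order.

The group $T^\tau(I)$ contains $u$ and the image under $\theta$ of the matrices of orders $(\rho_1,\rho_2)$. Hence the standard simplicial homotopy from $\theta$ to $u^{-1}\theta u$ takes place in $X$.

Over $Y'$ this homotopy stays in $Z(S)$. Indeed, a minimal element of $\rho_1$ other than $l$ is minimal in $\tau$. So is a minimal element of $\rho_2$. And $a\not<_{\rho_2}b$ implies $a\not<_\tau b$.

Finally, row $a$ of $u^{-1}(x+Dx)u$ is $-c$ times row $l$ of $x$. Thus the rows of this matrix indexed by $\{a\}\cup(W\setminus\{l\})$ are all supported in $W\setminus\{l\}$. So the homotopy ends in the subcomplex where $a\not<b$, which lies in $Z_{k-1}$.
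\end{proof}

\begin{theorem}\label{milnor}
Let $C\to D$ be a ring homomorphism which maps a factorable ideal $N$ bijectively onto an ideal of $D$. Then the square
$$\begin{matrix}\FF(C)&\to&\FF(D)\\ \downarrow&&\downarrow\\ \FF(C/N)&\to&\FF(D/N)\end{matrix}$$
is $(n-2)$-cartesian.
\end{theorem}

\begin{proof}
Put $\bar C=C/N$. For an order $\sigma$, let $I^\sigma_{xy}$ be $C$ if $x<_\sigma y$ and $N$ otherwise. Then $X_\sigma=X(I^\sigma)$ is the preimage of $BT^\sigma(\bar C)$ in $X_n(C)$. Let $G_\sigma$ be the homotopy fibre of $X_\sigma\to BT^\sigma(\bar C)$. It is a covering of $X_\sigma$ with group $T^\sigma(\bar C)$.

\smallskip\noindent{\bf Step 1:} \emph{The map $X_n(N)=G_\emptyset\to G_\sigma$ is $(n-2)$-connected.}
If $\sigma\ne\emptyset$, choose a covering pair $b<_\sigma a$ with $a$ maximal. Removing it leaves an order $\sigma'$. By induction it is enough to treat $G_{\sigma'}\to G_\sigma$.

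Let $Z_\sigma\subset X_\sigma$ and $Z_{\sigma'}\subset X_{\sigma'}$ be defined by $a\not<b$. Then $X_\sigma=X_{\sigma'}\cup Z_\sigma$ and $X_{\sigma'}\cap Z_\sigma=Z_{\sigma'}$. The $(b,a)$ entry is a homomorphism $T^\sigma(\bar C)\to\bar C$. Let $\tilde X$ be the associated covering of $X_\sigma$, and $\tilde Z$ its part over $Z_\sigma$. Then $\tilde X$ is the union of $\tilde Z$ and of copies $X^c$ of $X_{\sigma'}$, one for each $c\in\bar C$. Each $X^c$ is attached along its copy $Z^c$ of $Z_{\sigma'}$.

The space $Z_\sigma$ is the union of the $BT^\tau(I^\sigma)$ with $b<_\tau a$, and this family is closed under intersection. For each such $\tau$, the homomorphism $T^\tau(I^\sigma)\to\bar C$ is onto with kernel $T^\tau(I^{\sigma'})$. Therefore $Z^0\to\tilde Z$ is a weak equivalence, and so is $X^0\to X^0\cup\tilde Z$.

Since $a$ is maximal, Proposition \ref{elim} applies to $I^{\sigma'}$, and each $(X^c,Z^c)$ is $(n-2)$-connected. Thus $(\tilde X,X^0)$ is $(n-2)$-connected. The pair $(G_\sigma,G_{\sigma'})$ is a covering of this pair, which proves Step 1.

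\smallskip\noindent{\bf Step 2.}
Let $\mathcal P$ be a nonempty family of orders closed under suborders. Let $G_{\mathcal P}$ be the homotopy fibre of
$$\bigcup_{\sigma\in\mathcal P}X_\sigma\longrightarrow\bigcup_{\sigma\in\mathcal P}BT^\sigma(\bar C).$$
We claim that $X_n(N)\to G_{\mathcal P}$ is $(n-2)$-connected. If $\mathcal P$ has a greatest member, this is Step 1. Otherwise $\mathcal P=\mathcal P_1\cup\mathcal P_2$ for two smaller such families. By induction the claim holds for $\mathcal P_1$, $\mathcal P_2$ and $\mathcal P_1\cap\mathcal P_2$. So the maps $G_{\mathcal P_1\cap\mathcal P_2}\to G_{\mathcal P_\nu}$ are $(n-2)$-connected, and Lemma \ref{glue} proves the claim.

Thus $X_n(N)$ maps to the homotopy fibre of $X_n(C)\to X_n(C/N)$ by an $(n-2)$-connected map. The same holds for $D$. So the square of spaces $X_n$ is $(n-2)$-cartesian, and its homotopy pullback is connected.

The groups $\GL_n$ form a pullback square. Hence $B\GL_n(C)$ is the base component of the homotopy pullback of the other three classifying spaces. Taking homotopy fibres, we see that the square of spaces $V_n$ is $(n-2)$-cartesian. Likewise the square of spaces $V_{n+1}$ is $(n-1)$-cartesian. Taking homotopy fibres once more gives the theorem.
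\end{proof}

For a ring $A$, let $A^\infty$ be the ring of sequences in $A$ modulo those which are eventually zero. It is the filtered colimit of the rings $\prod_{k\ge m}A$. So an element of $F(A^\infty)$ has coordinates in $F(A)$, well defined for large $k$. The coordinates of the image of $x\in F(A)$ are $x$. The same applies to any functor that commutes with filtered colimits.

We say that $A$ has \emph{bounded $s$-torsion} if one power of $s$ kills all $s$-power torsion in $A$. This holds for subrings of noetherian rings.

\begin{lemma}\label{seq}
Let $A$ have bounded $s$-torsion and put $N(A)=\bigcap_ks^kA^\infty$. Then $N(A)$ is factorable and $s$ acts bijectively on it. Moreover $s$ lies in the Jacobson radical of $A^\infty/N(A)$.
\end{lemma}

\begin{proof}
The ideal $N(A)$ consists of the sequences $(a_k)$ with $a_k\in s^{m_k}A$ for some $m_k\to\infty$. For large $e$ the ideal $s^eA$ has no $s$-torsion. So $s$, and any sequence of powers of $s$, acts injectively on $N(A)$. Clearly $sN(A)=N(A)$. Given finitely many elements of $N(A)$, choose $m_k\to\infty$ such that their $k$-th terms lie in $s^{2m_k}A$, and take $c=(s^{m_k})$. Lastly, $(\sum_{i<k}s^ib_k^i)_k$ is inverse to $1-sb$ modulo $N(A)$.
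\end{proof}

We call $A\to B$ an \emph{analytic isomorphism along $s\in A$} if both rings have bounded $s$-torsion and $A/s^kA\cong B/s^kB$ for all $k$.

\begin{theorem}\label{MV}
Let $A\to B$ be an analytic isomorphism along every element of a multiplicative set $S\subset A$. Then the following hold.
\begin{itemize}
\item[1.] If $y\in F(B)$ and $z\in F(A_S)$ agree in $F(B_S)$, then some $x\in F(A)$ maps to both.
\item[2.] If $x\in F(A)$ dies in $B$ and in $A_S$, and $F^+(A_S)\to F^+(B_S)$ is onto, then $x=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P(A,B)$ be the homotopy pullback of $\FF(A_S)\to\FF(B_S)\leftarrow\FF(B)$. By the Mayer--Vietoris sequence of a homotopy pullback, it is enough to show that $F(A)\to\pi_jP(A,B)$ is bijective. By a colimit argument we may assume that $S$ consists of the powers of one element $s$.

Put $C=A^\infty$ and $D=B^\infty$. The rings $C/N(A)$ and $D/N(B)$ are isomorphic; call them $\bar C$. By Lemma \ref{seq}, Theorem \ref{milnor} applies to $C\to C_s$ and to $D\to D_s$. Consider
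$$\FF(C)\longrightarrow P(C,D)\longrightarrow P(C,\bar C).$$
The composite is $(n-2)$-connected. The second map is a base change of $\FF(D)\to P(D,\bar C)$, so it is $(n-2)$-connected too. As $j\le n-3$, the first map is bijective on $\pi_j$. Taking a large coordinate gives both injectivity and surjectivity for $A\to B$.
\end{proof}

\begin{corollary}\label{conductor}
Let $B\to B'$ be a homomorphism of noetherian rings whose kernel and cokernel are killed by a power of $t\in B$. Assume $B/tB$ and $B'/tB'$ are semilocal. If $x\in F(B)$ dies in $B'$, then $x=1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{seq} with $s=t$. The map $N(B)\to N(B')$ is bijective. The rings $B^\infty/N(B)$ and $B'^\infty/N(B')$ have stable rank one, since their quotients by $t$ are $(B/tB)^\infty$ and $(B'/tB')^\infty$. By Theorem \ref{milnor} and \eqref{van}, $x$ dies in $B^\infty$. Now take a large coordinate.
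\end{proof}

The analytic isomorphism in the next corollary is the one used in pyramidal descent; see \cite{Sw}.

\begin{corollary}\label{graded}
Let $A$ be a $\ZZ$-graded ring. If $x\in F(A)$ dies in $A_g$ for some $g\in1+A_{<0}$, then $x$ comes from $F(A_{\le0})$.
\end{corollary}

\begin{proof}
Multiplication by $g$ preserves top homogeneous components. So $g$ is a nonzero divisor and $gA\cap A_{\le0}=gA_{\le0}$. Every $a\in A$ is congruent modulo $g$ to $(1-g)^ka$, which lies in $A_{\le0}$ for large $k$. The same holds for the powers of $g$. So $A_{\le0}\to A$ is an analytic isomorphism along $g$. Apply Theorem \ref{MV}(1) to $x$ and $1$.
\end{proof}

\section{Local global principle and monic inversion}

Let $E$ be a ring with bounded $s$-torsion. Put
$$E^\dagger=E\oplus UE_s[U].$$
This is the colimit of copies of $E[U]$ under $U\mapsto sU$, and $(E^\dagger)_s=E_s[U]$. The map $E^\dagger\to E$, $U\mapsto0$, is an analytic isomorphism along $s$. Also $F^+(E_s[U])\to F^+(E_s)$ is split surjective. So Theorem \ref{MV} gives the following.

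\begin{lemma}\label{dil}
Every $z\in F(E_s[U])$ with $z(0)=1$ comes from some $y\in F(E^\dagger)$ with $y(0)=1$. An element of $F(E^\dagger)$ which dies in $E$ and in $E_s[U]$ is trivial.
\end{lemma}

\begin{lemma}\label{group}
The functor $F$ takes values in groups, also when $j=0$.
\end{lemma}

\begin{proof}
Let $j=0$. Let $\Gamma(A)\subset\pi_1X_{n+1}(A)$ be the preimage of $\GL_n(A)$, and $H(A)$ the image of $\pi_1X_n(A)$. Then $F(A)=\pi_1(V_{n+1}(A),V_n(A))$ is the coset space $\Gamma(A)/H(A)$. We show that $H(A)$ is normal. We may assume that $A$ is noetherian.

The group $H(A)$ is generated by the loops $x_{pq}(c)$ given by elementary matrices of size $n$. For $\gamma\in\Gamma(A)$ put $\xi(U)=\gamma\,x_{pq}(cU)\,\gamma^{-1}$. Let $\p$ be a prime of $A$. By \eqref{van}, $\gamma$ lies in $H(A_s)$ for some $s\notin\p$. So the coset of $\xi$ dies in $A_s[U]$, and also at $U=0$. By Lemma \ref{dil}, $\xi(s^kU)\in H(A[U])$ for some $k$. These elements $s^k$ generate the unit ideal, and $\xi(U+U')=\xi(U)\xi(U')$. Hence $\xi(1)\in H(A)$.
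\end{proof}

The next proof follows Quillen's \cite{Q}, combined with the Swan--Weibel homotopy. We patch the property of coming from a subring, rather than that of being trivial.

\begin{proposition}[Local Global Principle]\label{LG}
Let $A=\bigoplus_{i\ge0}A_i$ be a noetherian graded ring, $A'$ a graded subring containing $A_0$, and $x\in F(A)$. Suppose that for every prime $\p$ of $A_0$ the image of $x$ in $F(A_\p)$ comes from $F(A'_\p)$. Then $x$ comes from $F(A')$.
\end{proposition}

\begin{proof}
Let $x(T)$ be the image of $x$ under $A\to A[T]$, $\sum a_i\mapsto\sum a_iT^i$. Put $\delta(T,U)=x(T+U)x(T)^{-1}$. Let $J$ be the set of $a\in A_0$ such that $\delta(T,aU)$ comes from $F(A'[T,U])$. It is an ideal, because
$$\delta(T,(a+b)U)=\delta(T+aU,bU)\,\delta(T,aU).$$

Given $\p$, choose $s\in A_0\setminus\p$ and $z\in F(A'_s)$ mapping to the image of $x$ in $F(A_s)$. By Lemma \ref{dil}, $z(T+U)z(T)^{-1}$ comes from some $y\in F(A'[T]^\dagger)$ that is trivial at $U=0$. By the same lemma, $y$ and $\delta$ have the same image in $F(A[T]^\dagger)$. At a finite stage of the colimit this says that $s^k\in J$ for some $k$.

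Therefore $J=A_0$, and $\delta(0,1)=x\cdot x(0)^{-1}$ comes from $F(A')$. So does $x(0)$, since $A_0\subset A'$.
\end{proof}

We now come to the analogue of (\cite{Gu}, Proposition 4.1).

\begin{proposition}\label{horrocks}
Let $A$ be a noetherian $\ZZ$-graded ring. Let $t\in A_e$, $e>0$, be a nonzero divisor with $A_{i+e}=tA_i$ for all $i\ge0$. Let $L$ be the local ring of $A_{\le0}$ at a prime $\q\supset A_{<0}$, and put $B=A\otimes_{A_{\le0}}L$. If $x\in F(A)$ dies after inverting a monic polynomial in $t$ over $A_0$, then $x$ dies in $B$.
\end{proposition}

\begin{proof}
We may localize so that $A_0$ is local with maximal ideal $\p=\q\cap A_0$. Let $\kappa=A_0/\p$. Put $B_{<i}=LA_{<i}$, which is a finitely generated $L$-module. Call $g\in B$ \emph{monic of degree $pe$} if $g\in t^p+B_{<pe}$. Division by $g$ then gives $B=gB+B_{<pe}$, so $B/gB$ is finite over $L$.

Let $S$ be the multiplicative set of monic elements and $T=1+\q B$. Elements of $T$ are units modulo each $g\in S$. So $B\to B_T$ is an analytic isomorphism along $S$.

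The ring $\bar B=B/\q B=A/\q A$ is graded in degrees $\ge0$ and finite over $\kappa[t]$. Since $\q B_T$ lies in the Jacobson radical of $B_T$, we get $\sr B_T\le2$ and $F(B_T)=1$. By hypothesis $x$ dies in $B_S$. By Theorem \ref{MV}(2) and \eqref{van}, it remains to prove that
$$O=(B_T)_S\quad\text{has stable rank one.}$$

We may assume $\bar B\ne0$, since otherwise $O=0$. Then $\bar B_0=\kappa$. For $i\ge0$ we have
$$(\q A)_i=\p A_i+\sum_{k>0}A_{-k}A_{i+k},$$
and so $(\q A)_{i+e}=t(\q A)_i$. Hence $t$ is a nonzero divisor in $\bar B$, and $\bar B$ is the part of degree $\ge0$ of $C=\bar B[1/t]$. The $e$-th power of a homogeneous element of $C$ is a scalar times a power of $t$. So each homogeneous element is a unit or is nilpotent. Let $\n\subset C$ be the nilpotent ideal generated by those of the second kind.

Let $g,g'\in B$ generate the unit ideal of $O$. We need a unit of $O$ in $g+Og'$. One of $\bar g,\bar g'$ is not nilpotent. Replacing $g$ by $g+g'$ if necessary, we assume that $\bar g$ is not.

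\smallskip\noindent{\bf Step 1:} \emph{After multiplying $g$ by a unit of $O$, we may assume that $\bar g$ is monic.}
Lift the highest non-nilpotent component of $\bar g$ to $v\in A_p$. Then $v^e=at^p$ with $a\in A_0^\times$, so $v$ is a unit of $O$. Multiplying $g$ by $a^{-1}v^{e-1}$, we get $\bar g=g_0+\varepsilon$, with $g_0$ monic of degree $pe$ and $\varepsilon\in\n\cap\bar B$.

Suppose $\varepsilon\in\n^k\cap\bar B$. A homogeneous element of $\n^k\cap\bar B$ of degree at least $pe$ is $t^p$ times an element of this ideal. So we can write $\varepsilon=qg_0+\rho$ with $q,\rho\in\n^k\cap\bar B$ and $\deg\rho<pe$. Then
$$(1-q)\bar g=(g_0+\rho)-q\varepsilon,\qquad q\varepsilon\in\n^{k+1}.$$
Any lift of $1-q$ to $B$ is a unit of $B_T$. After finitely many such steps $\bar g$ is monic.

\smallskip\noindent{\bf Step 2.}
Now $g=g_0+\varepsilon$, with $g_0\in S$ of degree $pe$ and $\varepsilon\in\q B$. Both $(g,\varepsilon)$ and $(g,g')$ are unimodular over $O$, hence so is $(g,\varepsilon g')$. Therefore the ideal $J=(g,\varepsilon g')B_T$ meets $S$, and $B_T/J$ is finite over $L$.

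Modulo $\q$ this module is $\bar B/\bar g\bar B$, which is spanned by $B_{<pe}$. By Nakayama's lemma, $B_{<pe}$ maps onto $B_T/J$. So $J$ contains an element $f=\alpha g+\beta\varepsilon g'$ which is monic of degree $pe$.

In $\bar B$ we have $\bar f=\bar\alpha\bar g$, with $\bar f$ and $\bar g$ monic of the same degree. This forces $\bar\alpha=1$, so $\alpha$ is a unit of $B_T$. Thus $g+\alpha^{-1}\beta\varepsilon g'=\alpha^{-1}f$ is a unit of $O$.
\end{proof}

\section{Main results}

Monic inversion takes us out of the class of monoid rings, so we work in a larger class.

\begin{definition}[Monomial algebra]\rm
Let $R_1$ be an integral $R$-algebra. Let $M$ be a finitely generated monoid of homogeneous units of the $\ZZ^r$-graded ring $R_1[\ZZ^r]$, and let $RM$ be its $R$-span. A quotient $A$ of $RM$ by a homogeneous ideal is called a \emph{monomial $R$-algebra of rank $r$}. Its \emph{cone} $Q\subset\mathbb R^r$ is spanned by the degrees of the elements of $M$.
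\end{definition}

All cones and polytopes below are rational and polyhedral. For a cone $Q'\subset Q$, Gordan's lemma shows that $A(Q')=\bigoplus_{v\in Q'}A_v$ is a monomial algebra of rank $r$ with cone $Q'$. We shall use the following consequence of the integrality of $R_1$.
\begin{itemize}
\item[$(*)$] If $m,m'$ are homogeneous units and $\deg m'=k\deg m$ with $k>0$, then $m$ is integral over $R[m']$.
\end{itemize}
In particular $A(0)$ is integral over $R$. An integral linear form $\ell$ makes $A$ a $\ZZ$-graded ring. We write $A_{\ell\le0}$ and $A_{\ell<0}$ for the corresponding parts.

\begin{definition}[Cut]\rm
A \emph{cut} of a pointed cone $Q$ is an integral linear form $\ell$ which is positive on exactly one extremal ray, and such that the extremal rays on which $\ell$ vanishes are those of a face $\Sigma$. The face $\Sigma=0$ is allowed.

Let $h$ be an integral linear form which is nonnegative on $Q$ and vanishes there exactly on $\Sigma$. For large $k$, the form $\ell'=k\ell+h$ has the same signs as $\ell$ on the extremal rays. We call this cut $\ell'$ a \emph{deepening} of $\ell$.
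\end{definition}

Note that if $v\in Q$ and $\ell'(v)\le0$, then $v\in\Sigma$ or $\ell(v)<0$.

\begin{proposition}\label{cut}
Let $A$ be a monomial $R$-algebra with pointed cone $Q$, and $\ell$ a cut of $Q$. Let $t\in M$ have nonzero degree on the extremal ray where $\ell$ is positive. If $x\in F(A)$ dies after inverting a monic polynomial in $t$ over $R$, then $x$ comes from $F(A_{\ell\le0})$.
\end{proposition}

\begin{proof}
The ring $A$ is a filtered union of monomial algebras, with the same monoid, over finitely generated subrings of $R$. So we may assume that $R$, and hence $A$, is noetherian.

Call $x$ \emph{locally trivial for $\ell$} if it dies in $A\otimes_{A_{\ell\le0}}L$ for every local ring $L$ of $A_{\ell\le0}$ at a prime containing $A_{\ell<0}$. Let $\ell'$ be a deepening of $\ell$.

\smallskip\noindent{\bf Step 1:} \emph{If $x$ is locally trivial for $\ell'$, then $x$ comes from $F(A_{\ell\le0})$.}
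Grade $A$ by $h$. The part of degree zero is $R'=A(\Sigma)$, and it lies in $A_{\ell\le0}$. Let $\p$ be a prime of $R'$, and let $\q$ be its preimage under the projection $A_{\ell'\le0}\to R'$. This prime contains $A_{\ell'<0}$.

So $x$ dies in $A_g$ for some $g\in A_{\ell'\le0}\setminus\q$. Such a $g$ is the sum of an element of $R'\setminus\p$ and an element of $A_{\ell<0}$. By Corollary \ref{graded}, the image of $x$ in $F(A_\p)$ comes from $F((A_{\ell\le0})_\p)$. Now apply Proposition \ref{LG}.

\smallskip\noindent{\bf Step 2:} \emph{$x$ is locally trivial for $\ell$.}
Let $A^\sharp\subset A_t$ be the subring generated by the image of $A$ and by $(A_t)_{\ell'\ge0}$. It is a monomial algebra. Its monoid is generated by $M$ and by those $mt^{-k}$, with $m\in M$, on whose degree $\ell'$ is nonnegative. This monoid is finitely generated by Gordan's lemma.

The new degrees lie in $Q$. To see this, write $\deg(mt^{-k})=\lambda\deg t+v$, where $v$ is a nonnegative combination of the other extremal rays. Then $\ell'(v)\le0$, and so $\lambda\ge0$. Thus $A^\sharp$ has cone $Q$, and by $(*)$ it is finite over $A$. Hence the kernel and cokernel of $A\to A^\sharp$ are killed by a power of $t$.

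Graded by $\ell'$, the ring $A^\sharp$ agrees with $A_t$ in degrees $\ge0$. So Proposition \ref{horrocks} applies, and the image of $x$ in $F(A^\sharp)$ is locally trivial for $\ell'$. By Step 1 for $A^\sharp$, this image comes from $F(A^\sharp_{\ell\le0})$.

Let $L$ be a local ring of $A_{\ell\le0}$, and put $B=A\otimes L$ and $B'=A^\sharp\otimes L$. By $(*)$, $A^\sharp_{\ell\le0}\otimes L$ is finite over $L$, hence semilocal. So $x$ dies in $B'$ by \eqref{van}. Again by $(*)$, both $A$ and $A^\sharp$ are finite over $A_{\ell\le0}[t]$. So $B/tB$ and $B'/tB'$ are semilocal. By Corollary \ref{conductor}, $x$ dies in $B$.

\smallskip
Step 2 holds for every cut that is positive on $\deg t$, in particular for $\ell'$. Step 1 then finishes the proof.
\end{proof}

The following is a variant of Gubeladze's lemma on admissible sequences of polytopes (\cite{G0}; see also \cite{Sw}).

\begin{lemma}\label{poly}
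A pointed cone $Q$ can be reduced to $0$ by finitely many moves of the following two kinds.
\begin{itemize}
\item[1.] Replace the current cone $Q'$ by $Q'\cap\{\ell\le0\}$, where $\ell$ is a cut of $Q'$.
\item[2.] Replace the current cone by a larger cone contained in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a cross-section polytope $P$, which must be reduced to the empty set. A simplex is reduced by cutting off its vertices one at a time. In general we use induction on $\dim P$.

Let $\Phi$ be a facet of $P$, and let $h\ge0$ be an affine function on $P$ vanishing exactly on $\Phi$. Let $P'\subset P$ be a polytope. By induction, $P'\cap\Phi$ can be reduced to the empty set within itself. We copy these moves on $P'$.

A cut $\ell$ is copied by $\ell-kh$, with $k$ so large that all current vertices outside $\Phi$ get negative values. This is a cut, because a face of a face is a face. An enlargement is copied by taking the convex hull with the current polytope. In both cases the intersection with $\Phi$ changes by the given move. So $P'$ is reduced, within itself, to a polytope disjoint from $\Phi$.

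Treating the facets in turn, we reduce $P$ to a polytope in its interior. We enlarge this to $\lambda P$, the image of $P$ under a homothety with a rational interior centre and rational ratio $\lambda<1$. Repeating the scaled moves, we reach $\lambda^kP$ for any $k$. For large $k$ this lies in a simplex contained in $P$. We enlarge to that simplex and reduce it.
\end{proof}

\begin{theorem}\label{vanish}
Let $R$ have valuative dimension at most $d$, and let $n\ge j+d'+2$. Then $F(A)=1$ for every monomial $R$-algebra $A$.
\end{theorem}

\begin{proof}
We use induction on the rank $r$, for all such $R$ at once. If $r=0$, then $A$ is integral over $R$. So $\sr A\le d+1\le n-j-1$, and \eqref{van} applies. Let $r>0$.

We first claim the following, for any monomial $R$-algebra $A$ of rank $r$. If $t\in M$ has nonzero degree, then each $x\in F(A)$ dies after inverting a monic polynomial in $t$ over $R$.

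Let $S$ be the set of these polynomials. Write $\ZZ^r=\ZZ v\oplus\ZZ^{r-1}$ with $\deg t\in\ZZ v$. The ring $S^{-1}R_1[\ZZ v]$ is integral over $R\langle T\rangle$, where $T$ acts as $t$. So $S^{-1}A$ is a monomial $R\langle T\rangle$-algebra of rank $r-1$. By Lemma \ref{vdim} and induction, $F(S^{-1}A)=1$. This proves the claim.

\smallskip\noindent{\bf Case 1:} \emph{The cone $Q$ is pointed.}
Follow the moves of Lemma \ref{poly}. By the claim and Proposition \ref{cut}, a class in $F(A(Q'))$ comes from $F(A(Q'\cap\{\ell\le0\}))$ for every cut $\ell$ of $Q'$. A class coming from a cone also comes from any larger cone. Hence every $x\in F(A)$ comes from $F(A(0))$, which is trivial as in the case $r=0$.

\smallskip\noindent{\bf Case 2:} \emph{The cone $Q$ contains a line.}
Choose $t\in M$ with $\deg t\ne0$ and $-\deg t\in Q$. Some product $u=t^km$, with $k>0$ and $m\in M$, has degree zero. Then $u^{-1}$ is integral over $R$, so it lies in $R[u]$. Thus $t$ is a unit of $A$.

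Choose $\ell$ positive on $\deg t$. By the claim, $x\in F(A)$ dies in $A_f$ for a monic polynomial $f$ in $t$, of degree $p$ say. Since $t^{-p}f\in1+A_{\ell<0}$, Corollary \ref{graded} shows that $x$ comes from $F(A(Q\cap\{\ell\le0\}))$. The largest linear subspace of this cone is smaller than that of $Q$. After finitely many repetitions we are in Case 1.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a ring of valuative dimension at most $d$ and $M$ a cancellative monoid. Let $A=R[M]/I$, where $I$ is generated by elements of $M$. Then the following hold.
\begin{itemize}
\item[1.] $K_{i,n}(A)\to K_{i,n+1}(A)$ is injective for $i\ge1$ and $n\ge d'+i+1$.
\item[2.] $K_{i,n}(A)\to K_{i,n+1}(A)$ is surjective for $i\ge2$ and $n\ge d'+i$.
\end{itemize}
\end{theorem}

\begin{proof}
By a colimit argument we may assume that $M$ is finitely generated. Its group of fractions is $G\times\ZZ^r$ with $G$ finite. So $A$ is a monomial algebra, with $R_1=R[G]$. Apply Theorem \ref{vanish} with $j=i-1$ for (1) and with $j=i-2$ for (2).
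\end{proof}

\begin{corollary}\label{noeth}
Let $R$ be a noetherian ring of dimension $d$, $M$ a cancellative monoid and $i\ge1$. Then the following hold.
\begin{itemize}
\item[1.] $K_{i,n}(R[M])\to K_i(R[M])$ is surjective for $n\ge d'+i$ and bijective for $n\ge d'+i+1$.
\item[2.] $\pi_iB\GL_n(R[M])^+\cong K_i(R[M])$ for $n\ge\max(2i+1,d+i+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
The only part of (1) not covered by Theorem \ref{main} is surjectivity for $i=1$. By (\cite{G2}, Theorem 1.1), $\E_{n+1}(R[M])$ is transitive on unimodular rows for $n+1\ge\max(d+2,3)$. Hence $\GL_{n+1}(R[M])=\GL_n(R[M])\E_{n+1}(R[M])$ for $n\ge d'+1$. Statement (2) follows from (1) and Theorem \ref{suslin}.
\end{proof}

Our descent needs the grading by the group of fractions of $M$, and Lemma \ref{group} and Proposition \ref{elim} use features of the linear group. This leaves two questions.

\begin{question}
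Does Theorem \ref{main} hold for commutative monoids which are not cancellative?
\end{question}

\begin{question}
Is there an analogue of Theorem \ref{main} for the symplectic and orthogonal groups?
\end{question}

\end{document}
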